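# Contact germs of high order and linearization of hyperbolic equations

Claude

*Autonomous unpublished manuscript*

We determine which hyperbolic equations in two independent variables with an infinite Laplace sequence can have parametric symmetries beyond the classical ones. If such an equation is the target of a contact germ of order at least 50 from an equation of the same class, then it is locally the quotient of a linear equation by a Lie group of dimension at most four. All parametric symmetries of these quotients come from linear differential operators. For every other equation of the class, all parametric symmetries are classical. The equations may be fully nonlinear, and the germs may change the independent variables.

## 1. Introduction

By Bäcklund's theorem, invertible transformations of a finite jet space that preserve contact forms are prolonged point or contact transformations. Kaptsov [1, 2, 3] studied a wider class of maps, the contact germs, which depend on derivatives of any finite order and need not be invertible. Families of such maps passing through the identity are called parametric symmetries. He found them for the Burgers equation, for $u_y=u^2u_{xx}$ and for systems of gas dynamics, and asked in [1] for further examples. All these equations are linearizable. We show that this is unavoidable for hyperbolic equations whose Laplace sequence does not terminate.

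Substitutions of an equation into itself were considered earlier by Sakovich [4]. Novikov [5] classified those of the form $\tilde u=G(u,u_x)$ for evolution equations. The closest work is that of Startsev [6], who proved that a substitution of order $n$ onto an equation $u_{xy}=f(x,y,u,u_x,u_y)$ forces its first $n-1$ Laplace invariants to have order zero along one characteristic, and applied this to autosubstitutions. Section 3 below follows his idea of transporting information along the Laplace sequence. We then obtain a necessary and sufficient condition, construct the linearization, and treat general hyperbolic equations and systems of two equations.

We use the Laplace basis of contact forms of Anderson and Kamran [7]. The passage from invariant contact forms to integrals goes back to Juráš and Anderson [8]. Nonlinear analogues of Laplace transformations and group quotients of evolution equations were studied by Sokolov and Svinolupov [9, 10].

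Section 2 contains the definitions, and Section 3 states the main theorem. Section 4 gives the central step, in which a Lie algebra argument shows that characteristic coordinates can be fixed up to finitely many constants. The linear equation is constructed in Section 5. Section 6 treats symmetries and examples.

## 2. Basic concepts

Everything is local and analytic. An *equation* is either one second-order equation for one function of $z^1,z^2$, or a system of two first-order equations for two functions. In both cases the characteristics are real and distinct. We identify an equation with its infinite prolongation $E$ over a small connected domain.

Functions and forms depend on finitely many coordinates, and linear algebra is done over the field of meromorphic functions. We write $\langle\cdots\rangle$ for a linear span and $(\cdots)$ for an ideal of the exterior algebra. A generic point is a point of a suitable open dense set.

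Let $\mathcal C$ be the space of contact 1-forms, and let $X,Y$ be total vector fields along the characteristics. For a 1-form $\omega$ put $X\omega=i_Xd\omega$. On contact forms this is the Lie derivative, and it extends to their tensor products. Laplace transformations of the linearized equation give contact forms $\theta_j$ with
$$X\theta_j=p_j\theta_{j+1}+a_j\theta_j,\qquad Y\theta_j=q_j\theta_{j-1}+b_j\theta_j .\tag{1}$$
For a scalar equation one starts from $\theta_0=du-u_1dz^1-u_2dz^2$, see [7]. For a system one starts from the two characteristic combinations $\theta_0,\theta_1$ of the contact forms of order zero.

**Definition.** An equation is *non-terminating* if none of its Laplace invariants vanishes identically.

In this case all $p_j,q_j$ are nonzero and the forms $\theta_j$, $j\in\mathbb Z$, are a basis of $\mathcal C$. The contact forms of order at most $r$ are spanned by $\theta_{-r},\dots,\theta_r$ for a scalar equation, and by $\theta_{-r},\dots,\theta_{r+1}$ for a system. Equations with a terminating sequence belong to the method of Darboux [8, 11].

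Put $\mathcal C_{\le j}=\langle\theta_i:i\le j\rangle$ and $\mathcal C_{\ge j}=\langle\theta_i:i\ge j\rangle$. The largest and smallest indices occurring in a nonzero $\omega\in\mathcal C$ are its *top* and *bottom*. By (1), $X$ raises the top by exactly one and does not lower the bottom. Likewise $Y$ lowers the bottom by exactly one and does not raise the top. Hence $\mathcal C$ has no nonzero finite-dimensional subspace invariant under $X$, and none invariant under $Y$.

**Definition.** A *contact germ* $\Phi:E\to E'$ is a germ of an analytic map such that $\Phi^*\mathcal C'\subset\mathcal C$ and the total Jacobian matrix of the new independent variables is invertible. We exclude germs with $\Phi^*\mathcal C'=0$, which send all solutions to one solution. A *symmetry* is a contact germ $E\to E$ fixing its base point. A *parametric symmetry* is a family $\Phi_a$ of contact maps of a neighbourhood into $E$, analytic in $a$ and depending on derivatives of bounded order, with $\Phi_0=\mathrm{id}$.

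Total vector fields lift uniquely along a contact germ.

**Definition.** The equation $E$ is the *quotient* $L/G$ of a linear equation
$$L:\quad w_{xy}+\alpha(x,y)w_x+\beta(x,y)w_y+\gamma(x,y)w=0\tag{2}$$
if there is a contact germ $\pi:L\to E$ which is a fibration whose fibres are the orbits of a freely acting local Lie group $G$ of point symmetries of $L$.

## 3. Contact germs of high order

All equations in this section are non-terminating.

**Lemma 1.** For a contact germ $\Phi:E\to E'$, the map $\Phi^*$ is injective. After interchanging the characteristics of $E'$ if necessary, $X',Y'$ lift to multiples of $X,Y$. There are integers $k,l$ with $k+l\ge0$ such that $\Phi^*\theta'_j$ has top $j+k$ and bottom $j-l$ for every $j$.

*Proof.* Let $U_r$ be spanned by the pullbacks of the contact forms of order at most $r$. Then $U_{r+1}=U_r+XU_r+YU_r$, so $U_0\ne0$. Comparing tops and bottoms gives $\dim U_{r+1}\ge\dim U_r+2$. If $E'$ is a system, then $\dim U_0=2$. Otherwise a generator $\omega$ of $U_0$ would satisfy a first-order equation, whereas $\omega,X\omega,Y\omega$ are independent. Thus $\Phi$ is generically a submersion onto every finite prolongation, and $\Phi^*$ is injective.

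The form $\vartheta=\Phi^*\theta_0'$ satisfies $X'Y'\vartheta\in\langle\vartheta,X\vartheta,Y\vartheta\rangle$. Comparing tops and bottoms shows that $X'Y'$ contains neither $X^2$ nor $Y^2$. This proves the assertion on characteristics. The last assertion follows by pulling back (1). ∎

We call $(k,l)$ the *degree* of $\Phi$ and $\max(k,l)$ its *order*. Degrees add under composition when the characteristics are labelled consistently.

A symmetry of order zero preserves the contact forms of order zero, and hence their Cartan system. It is therefore a Lie contact transformation in the scalar case, and an internal symmetry of the first-order equation manifold for a system. We call such symmetries *classical*.

**Theorem 1.** For a non-terminating equation $E$ the following conditions are equivalent.

(a) There is a contact germ of order at least 50 from some non-terminating equation to $E$.

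(b) Near a generic point, $E$ is a quotient $L/G$ of a non-terminating linear equation, with $\dim G\le4$.

(c) There are germs as in (a) of arbitrarily high order.

The proof ends in Section 5. We first turn (a) into a property of the target alone.

**Definition.** Let the 1-forms $\sigma,\tau$ be dual to $X,Y$. They are a *positive pair of level $m$* if the Pfaffian system $\langle\sigma,\tau\rangle+\mathcal C_{\le m}$ satisfies the Frobenius condition and
$$Y\sigma\in\langle\sigma\rangle+\mathcal C_{\le m},\qquad X\tau\in\langle\tau\rangle+\mathcal C_{\le m+1}.$$
They are a *negative pair of level $n$* if $\langle\sigma,\tau\rangle+\mathcal C_{\ge n}$ satisfies the Frobenius condition and
$$X\tau\in\langle\tau\rangle+\mathcal C_{\ge n},\qquad Y\sigma\in\langle\sigma\rangle+\mathcal C_{\ge n-1}.$$

These conditions are unaffected by rescaling $X,Y$ and, inversely, $\sigma,\tau$.

**Lemma 2.** If $\Phi:E\to E'$ has degree $(k,l)$, then $E'$ has a positive pair of level $2-k$ and a negative pair of level at least $l-2$.

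*Proof.* On $E$ take $\sigma,\tau\in\langle dz^1,dz^2\rangle$ dual to $X,Y$. For a contact form $\omega$ of order $r$ we have $d\omega\equiv\sigma\wedge X\omega+\tau\wedge Y\omega$ modulo contact forms of order at most $r$. In particular $d\theta_0\in(\mathcal C_{\le1})$. This ideal is preserved by the Lie derivative along $Y$, and the forms $Y^r\theta_0$ span $\mathcal C_{\le0}$. Hence
$$d\,\mathcal C_{\le0}\subset(\mathcal C_{\le1}),\qquad d\theta_j\equiv p_j\,\sigma\wedge\theta_{j+1}\pmod{\mathcal C_{\le j}},\quad j=1,2.\tag{3}$$
The coefficients of $\sigma,\tau$ can be chosen to depend only on derivatives up to the order of the equation, so their differentials lie in $\langle\sigma,\tau\rangle+\mathcal C_{\le2}$. Together with (3), this shows that $\sigma,\tau$ is a positive pair of level 2.

Identify forms on $E'$ with their pullbacks, rescale $X,Y$ to be the lifts of $X',Y'$, and put $m=2-k$. By Lemma 1, a basis of the 1-forms of $E'$ modulo $\mathcal C'_{\le j-k}$ is a basis of the 1-forms of $E$ modulo $\mathcal C_{\le j}$. So a congruence between forms of $E'$ holds modulo $\mathcal C'_{\le j-k}$ exactly when it holds on $E$ modulo $\mathcal C_{\le j}$.

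The form $\theta'_{m-1}$ has top 1, so (3) gives
$$d\theta'_{m-1}\equiv p'_{m-1}\,\sigma\wedge\theta'_m\pmod{\mathcal C_{\le1}}.$$
Thus $d\theta'_{m-1}\in(\mathcal C'_{\le m})$. We can therefore write $d\theta'_{m-1}\equiv p'_{m-1}\sigma'\wedge\theta'_m$ modulo $\mathcal C'_{\le m-1}$, with $\sigma'$ defined on $E'$. Comparison gives $\sigma'-\sigma\in\mathcal C_{\le2}$.

Next take any $\tau'$ on $E'$ with $\tau'(X)=0$ and $\tau'(Y)=1$, and put $\lambda=-\tau'([X,Y])$. The form $(X-\lambda)\tau'$ is contact. Since $X-\lambda$ raises tops by one, we can subtract a contact form from $\tau'$ to achieve $(X-\lambda)\tau'\in\mathcal C'_{\le m+1}$. Then $(X-\lambda)(\tau'-\tau)\in\mathcal C_{\le3}$, whence $\tau'-\tau\in\mathcal C_{\le2}$.

So $\sigma',\tau'$ is a positive pair of level 2 on $E$, and hence of level $m$ on $E'$. Interchanging the characteristics gives the negative pair. ∎

Apply Lemma 2 both to the germ in Theorem 1(a) and to the identity. It follows that $E$ has a positive pair $\sigma_+,\tau_+$ of level $m$ and a negative pair $\sigma_-,\tau_-$ of level $n$, with
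$$n-m\ge46.\tag{4}$$
Only this property is used in the construction that follows.

## 4. Characteristic coordinates

Adjoin to $E$ characteristic coordinates $x,y$, defined by $Yx=0$ and $Xy=0$. The extended space $\hat E$ has additional coordinates $x_r=X^rx$ and $y_r=Y^ry$ for $r\ge0$, with $x_1y_1\ne0$. The fields $D_x=X/x_1$ and $D_y=Y/y_1$ commute with each other and with
$$\delta=d-dx\wedge D_x-dy\wedge D_y .$$
Put $\xi_\pm=dx-x_1\sigma_\pm$ and $\eta_\pm=dy-y_1\tau_\pm$. For any choice of the two signs, the forms $\theta_j$, $D_x^r\xi_\pm$, $D_y^r\eta_\pm$ are a basis of the space $M$ of contact forms of $\hat E$. We keep the letter $\mathcal C$ for the span of the $\theta_j$. The definition of the pairs gives
$$D_y\xi_+\in\mathcal C_{\le m},\quad D_x\eta_+\in\mathcal C_{\le m+1},\quad D_y\xi_-\in\mathcal C_{\ge n-1},\quad D_x\eta_-\in\mathcal C_{\ge n}.\tag{5}$$

Call a subspace $U\subset M$ *integrable* if $\delta U\subset(U)$, that is, if $\langle dx,dy\rangle+U$ satisfies the Frobenius condition. If $U$ is integrable, so are $U+D_xU$ and $U+D_yU$. Starting from $\mathcal C_{\le m}+\langle\xi_+,\eta_+\rangle$ and $\mathcal C_{\ge n}+\langle\xi_-,\eta_-\rangle$, and using (5), we obtain the integrable subspaces
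$$A_j=\mathcal C_{\le j}+\langle D_x^r\xi_+:r\le j-m\rangle+\langle D_y^r\eta_+:r\ge0\rangle,\qquad j\ge m,$$
$$B_i=\mathcal C_{\ge i}+\langle D_x^r\xi_-:r\ge0\rangle+\langle D_y^r\eta_-:r\le n-i\rangle,\qquad i\le n.$$
Each family exhausts $M$, and
$$D_yA_j\subset A_j,\quad D_xB_i\subset B_i,\quad D_xA_j\subset A_{j+1},\quad D_yB_i\subset B_{i-1}.\tag{6}$$
The last two inclusions induce isomorphisms of the successive one-dimensional quotients.

**Lemma 3.** Every intersection $A_j\cap B_i$ is integrable.

*Proof.* Let $\omega\in A_j\cap B_i$, and regard $\delta\omega$ as a skew tensor. The space $M/(A_j\cap B_i)$ embeds in $M/A_j\oplus M/B_i$, and both $A_j$ and $B_i$ are integrable. It therefore suffices to show that $\delta\omega$ vanishes in
$$H_{ji}=(M/A_j)\otimes(M/B_i).$$

Say that a tensor has weight at most $\ell$ if it lies in $\sum_{s-t\le\ell}A_s\otimes B_t$. By (6), $D_x$ and $D_y$ raise weight by at most one. They induce maps $H_{ji}\to H_{j+1,i}$ and $H_{ji}\to H_{j,i-1}$ that raise the weight of every nonzero class by exactly one. Suppose that the class of $\delta\omega$ is nonzero and has weight $\ell$. Then the class of $\delta(D_xD_y)^N\omega$ in $H_{j+N,i-N}$ has weight $\ell+2N$.

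For large $N$, both $A_{j+N}$ and $B_{i-N}$ are spanned by subsets of the basis
$$D_x^r\theta_0,\quad D_y^r\theta_0,\quad D_x^r\xi_+,\quad D_y^r\eta_-.$$
Their intersection is spanned by basis elements $\omega_\nu$ with $r\le N+\mathrm{const}$. Write $(D_xD_y)^N\omega=\sum f_\nu\omega_\nu$. The terms $\delta f_\nu\wedge\omega_\nu$ vanish in $H_{j+N,i-N}$. Each $\delta\omega_\nu$ is an $r$-th derivative of one of three fixed tensors, so its weight is at most $N+\mathrm{const}$. This is a contradiction for large $N$. ∎

An infinitesimal change of coordinates $f(x)\partial_x+\bar f(y)\partial_y$ defines a vector field $V$ along the fibres of $\hat E\to E$, with $Vx_r=X^rf(x)$ and $Vy_r=Y^r\bar f(y)$. This field commutes with $X$ and $Y$. Moreover $[V,D_x]=-f'D_x$ and $L_V\xi_\pm=f'\xi_\pm$, and similarly for $y$. Hence $V$ preserves $\langle dx,dy\rangle$, $A_j$ and $B_i$, and
$$\theta_j(V)=0,\qquad (D_x^r\xi_\pm)(V)=f^{(r)}(x),\qquad(D_y^r\eta_\pm)(V)=\bar f^{(r)}(y).\tag{7}$$
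The differences $\xi_+-\xi_-$ and $\eta_+-\eta_-$ lie in $\mathcal C$, so we may write
$$D_x^r(\xi_+-\xi_-)=\sum_is_i^r\theta_i,\qquad D_y^r(\eta_+-\eta_-)=\sum_it_i^r\theta_i .$$

**Lemma 4.** The determinant $\det(s_i^r)$, where $0\le r\le4$ and $m+13\le i\le m+17$, vanishes identically.

*Proof.* Let $W=A_{m+12}\cap B_{m+18}$. The form $\sum\lambda_rD_x^r\xi_++\sum\mu_rD_y^r\eta_+$ is congruent modulo $\mathcal C$ to an element of $W$ exactly when $\lambda_r=0$ for $r>12$, $\mu_r=0$ for $r>n-m-18$, and
$$\sum_r\lambda_rs_i^r+\sum_r\mu_rt_i^r=0,\qquad m+13\le i\le m+17 .$$
Fix a generic point $o\in\hat E$, at which $x=x^0$ and $y=y^0$. By (7), the field $V$ annihilates $W$ at $o$ exactly when the vector
$$\big(f^{(r)}(x^0),\ r\le12;\quad \bar f^{(r)}(y^0),\ r\le n-m-18\big)$$
is a linear combination of the five vectors $(s_i^r;t_i^r)$ evaluated at $o$.

By Lemma 3, the finite system $\langle dx,dy\rangle+W$ defines a foliation. The fields $V$ act on its local space of leaves. The stabilizer of the leaf through $o$ is a Lie algebra, given by the condition above together with $f(x^0)=\bar f(y^0)=0$. Let $\mathfrak h$ be its projection to the fields $f(x)\partial_x$. The 12-jets at $x^0$ of elements of $\mathfrak h$ form a space of dimension at most five.

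Suppose the determinant is nonzero at $o$. Then the 4-jets of elements of $\mathfrak h$ form a space of dimension at least three, and they all vanish at $x^0$. So $\mathfrak h$ contains fields $f_1,f_2$ with zeros of orders $\alpha,\beta$, where $2\le\alpha<\beta\le4$. The bracket of fields with zeros of distinct orders $r,s$ has a zero of order exactly $r+s-1$. Hence $f_1$ and $(\operatorname{ad}f_1)^\nu f_2$, $0\le\nu\le4$, have zeros of the six distinct orders $\alpha$ and $\beta+\nu(\alpha-1)$. All these orders are at most 12, so the six 12-jets are independent. This is a contradiction. ∎

**Lemma 5.** There are a monic operator $\Lambda$ in $D_x$ of order $g\le4$ and a form $\rho$ such that
$$D_y\rho=0,\qquad \rho-\Lambda\xi_+\in\mathcal C_{\le m+12},\qquad\rho-\Lambda\xi_-\in\mathcal C_{\ge n},\tag{8}$$
and $\langle dx,\rho\rangle$ satisfies the Frobenius condition.

*Proof.* By (5), $D_yD_x^r(\xi_+-\xi_-)\in\mathcal C_{\le m+r}+\mathcal C_{\ge n-1}$. Hence
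$$(Y+b_i)s_i^r+q_{i+1}s_{i+1}^r=0,\qquad r\le4,\quad m+13\le i\le n-2 .$$
The determinant of Lemma 4 is thus a nonzero multiple of the $Y$-Wronskian of $s^0_{m+13},\dots,s^4_{m+13}$. Since it vanishes, there is a nontrivial relation $\sum_{r\le4}\lambda_rs^r_{m+13}=0$ with $Y\lambda_r=0$. The recursion extends this relation to all indices $m+13\le i\le n-1$. Therefore there is a form $\rho'$ with
$$\rho'\equiv\sum\lambda_rD_x^r\xi_+\pmod{\mathcal C_{\le m+12}},\qquad \rho'\equiv\sum\lambda_rD_x^r\xi_-\pmod{\mathcal C_{\ge n}}.$$
Then $D_y\rho'\in\mathcal C_{\le m+12}\cap\mathcal C_{\ge n-1}=0$.

Among the forms $\rho=\Lambda\xi_++\chi$ with $\Lambda$ monic, $\chi\in\mathcal C$ and $D_y\rho=0$, choose one with $\Lambda$ of least order $g$. The coefficients of $\Lambda$ are annihilated by $D_y$, and $D_y$ is injective on $\mathcal C$. Division of operators therefore shows that every form in $\mathcal C+\langle D_x^r\xi_+:r\ge0\rangle$ annihilated by $D_y$ is a combination of the forms $\rho_r=D_x^r\rho$.

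This applies to $\rho'$. Since a nonzero operator in $D_x$ does not lower tops, $\chi\in\mathcal C_{\le m+12}$. Also $D_y(\rho-\Lambda\xi_-)\in\mathcal C_{\ge n-1}$, which gives the last inclusion in (8).

Let $U$ be the smallest subspace with $\delta\rho\in\bigwedge^2U$. It is finite-dimensional, and it is $D_y$-invariant because $D_y\delta\rho=0$. Consequently its elements contain no terms $D_y^r\eta_+$, and $U\cap\mathcal C=0$. Choose a basis of $U$ whose coefficients at the $D_x^r\xi_+$ are in reduced echelon form. The $D_y$-derivative of a basis element lies in $U$ and has zero pivot coefficients, so it vanishes. Thus $U\subset\langle\rho_r:r\ge0\rangle$, and
$$d\rho=dx\wedge\rho_1+\sum_{r<s}c_{rs}\,\rho_r\wedge\rho_s .$$

By minimality, $L_V\rho\in\langle\rho\rangle$ for every $V$. At a generic point $o$, let $f$ vanish to order greater than $g$. By (7), the differential of $\rho(V)=\Lambda f$ at $o$ is a multiple of $dx$. Hence $i_Vd\rho\in\langle dx,\rho\rangle$ at $o$. For such $f$, any finite number of the values $\rho_1(V),\rho_2(V),\dots$ at $o$ can be prescribed arbitrarily. So $c_{rs}=0$ for $r\ge1$, as required. ∎

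Near a generic point $o$ we can now write $\langle dx,\rho\rangle=\langle dx,dI\rangle$. Then $YI=0$, and $I$ depends only on $x_0,\dots,x_g$ and the coordinates of $E$. Subtracting an affine function of $x$, we arrange that $I=D_xI=0$ at $o$. Then $dI$ is a nonzero multiple of $\rho$ at $o$, so $\partial I/\partial x_g\ne0$. Interchanging the characteristics gives a function $J$ with $XJ=0$, of order $\bar g\le4$ in $y$.

The equations $X^rI=0$ and $Y^rJ=0$, $r\ge0$, can be solved for $x_r$ with $r\ge g$ and $y_r$ with $r\ge\bar g$. They define a submanifold $E^0\subset\hat E$ to which $X$ and $Y$ are tangent. The fibres of $E^0\to E$ have dimension $g+\bar g\le8$.

## 5. Reduction to a linear equation

**Lemma 6.** Let $E^1$ be a generic common level set of the functions on $E^0$ annihilated by both $D_x$ and $D_y$. Then $E^1$ fibres over $E$ and carries independent functions $x,y,v_{-2},\dots,v_3$ such that
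$$D_xv_j=P_j(x,y,v_j,v_{j+1}),\qquad D_yv_{j+1}=Q_{j+1}(x,y,v_j,v_{j+1}),\qquad -2\le j\le2,\tag{9}$$
with $\partial P_j/\partial v_{j+1}\ne0$ and $\partial Q_{j+1}/\partial v_j\ne0$. Near a generic point, $E^1$ is the infinite prolongation of the system (9) with $j=0$.

*Proof.* On $E^0$ the form $\rho$ and its counterpart for $y$ vanish. For $j\ge m+12$ and $i\le n-12$ put
$$A_j^0=\mathcal C_{\le j}+\langle D_x^r\xi_+,D_y^s\eta_+:r<g,\ s<\bar g\rangle,\qquad B_i^0=\mathcal C_{\ge i}+\langle D_x^r\xi_-,D_y^s\eta_-:r<g,\ s<\bar g\rangle .$$
By (5), (8) and the counterpart of (8), these spaces satisfy (6), again with isomorphisms of the successive quotients.

They are also integrable. Indeed, $A_j^0$ is the restriction of $\mathcal C_{\le j}+A_{m+g}$. For $s\le j$ the form $\delta\theta_s$ lies in $(A_j)$ and involves only $\mathcal C,\xi_+,\eta_+$, so it lies in $(\mathcal C_{\le j},\xi_+,\eta_+)$. The case of $B_i^0$ is symmetric.

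For $j\gg0$ and $i\ll0$, the intersection $W_{ij}=B_i^0\cap A_j^0$ is spanned by $D_x^r\theta_0$ with $r\le j$, by $D_y^r\theta_0$ with $r\le-i$, and by finitely many fixed forms. So the proof of Lemma 3 applies, and every $W_{ij}$ is integrable.

Let $T$ be the sum of all finite-dimensional $D_y$-invariant spaces of contact forms on $E^0$. It meets $\mathcal C$ trivially, so $\dim T\le g+\bar g$. It is $D_x$-invariant, since $U+D_xU$ is $D_y$-invariant whenever $U$ is. By symmetry, the same construction with $D_x$ gives the same space $T$. Moreover $T\subset W_{ij}$ for all $i,j$. Otherwise repeated application of $D_x$ or $D_y$ would give infinitely many independent elements of $T$.

Put $e=g+\bar g-\dim T$. We claim that
$$\dim W_{ij}/T=\max(e+1+j-i,\,0).\tag{10}$$
For $i\le j+1$ this follows from $\mathcal C=\mathcal C_{\le j}+\mathcal C_{\ge i}$. Increasing $i$ by one lowers the dimension by at most one. If $W_{i+1,j}=W_{ij}$, this space is $D_y$-invariant by (6), so it equals $T$. This proves (10).

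Thus $W_{j+e,j}/T$ is a line for $m+13\le j\le n-21$, while $W_{j+e+1,j}=W_{j+e,j-1}=T$. By (4) there are more than six such $j$. The space $T$ is integrable and invariant under $D_x,D_y$. It is therefore spanned by the differentials of functions $K_\nu$ with $D_xK_\nu=D_yK_\nu=0$. The Frobenius theorem gives functions $v_j$ with $W_{j+e,j}=T+\langle\delta v_j\rangle$. The forms $\delta v_j$ are independent modulo $T$, because $\delta v_j\in A_j^0\setminus A^0_{j-1}$.

By (6) and (10), both $\delta D_xv_j$ and $\delta D_yv_{j+1}$ lie in
$$W_{j+e,j+1}=T+\langle\delta v_j,\delta v_{j+1}\rangle .$$
The first is not in $A_j^0$, and the second is not in $B^0_{j+e+1}$. Fixing the values of the $K_\nu$ and renumbering, we obtain (9). The level set $E^1$ fibres over $E$ because $T\cap\mathcal C=0$.

Finally, take any contact form on $E^0$. Subtracting multiples of the $D_x^r\delta v_0$ and then of the $D_y^r\delta v_0$ reduces it, by (6), to an element of $T+\langle\delta v_0\rangle$. Hence $x,y$ and the independent functions $D_x^rv_0$, $D_y^rv_0$ are coordinates on $E^1$. ∎

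**Lemma 7.** Near a generic point, $E^1$ is either isomorphic to a non-terminating linear equation $L$, or is the quotient of such an equation by the scalings of $w$.

*Proof.* Write $\partial_j=\partial/\partial v_j$. For $-1\le j\le2$, apply $\partial_{j-1}\partial_{j+1}$ to the identity $D_yP_j=D_xQ_j$. This gives
$$\partial_j\ln\partial_{j+1}P_j=\partial_j\ln\partial_{j-1}Q_j .$$
Both sides depend only on $x,y,v_j$, and a change $v_j\mapsto\tilde v_j(x,y,v_j)$ makes them zero. Suppressing the arguments $x,y$, we then have
$$P_j=\alpha_{j+1}(v_{j+1})+\mu_j(v_j),\qquad Q_j=\beta_{j-1}(v_{j-1})+\nu_j(v_j).$$
Put $\kappa_j=\alpha_j''/\alpha_j'$ and $\bar\kappa_j=\beta_j''/\beta_j'$. Applying $\partial_{j+1}$ and $\partial_{j-1}$ separately to the same identity gives
$$\begin{aligned}\nu_j'&=\partial_y\ln\alpha'_{j+1}+\kappa_{j+1}(\beta_j+\nu_{j+1})+\nu_{j+1}',&& j=-1,0,\\ \mu_j'&=\partial_x\ln\beta'_{j-1}+\bar\kappa_{j-1}(\alpha_j+\mu_{j-1})+\mu_{j-1}',&& j=1,2.\end{aligned}\tag{11}$$
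Differentiate (11) in each of its two variables $v$. It follows that $\kappa_j,\bar\kappa_j$ depend only on $x,y$ for $j=0,1$, and that for these $j$
$$\nu_0''=\kappa_1\beta_0',\qquad\mu_1''=\bar\kappa_0\alpha_1',\qquad \nu_j''+\kappa_j\nu_j'+\partial_y\kappa_j=0,\qquad\mu_j''+\bar\kappa_j\mu_j'+\partial_x\bar\kappa_j=0.\tag{12}$$

If $\kappa_1=\bar\kappa_0=0$, then $\alpha_1,\mu_0,\beta_0,\nu_1$ are affine. Eliminating $v_1$ and subtracting a particular solution from $v_0$ gives an equation (2).

If $\kappa_1\ne0$, then $\nu_0''\ne0$, so $\kappa_0\ne0$ and $\bar\kappa_0=\nu_0'''/\nu_0''=-\kappa_0$. In the same way $\bar\kappa_0\ne0$ implies $\kappa_1=-\bar\kappa_1\ne0$. In the remaining case we may therefore rescale $v_0,v_1$ so that $\kappa_0=\kappa_1=1$ and $\bar\kappa_0=\bar\kappa_1=-1$. Then (12) gives
$$P_0=c_1e^{v_1}+c_2e^{v_0}+c_3,\qquad Q_1=c_4e^{-v_0}+c_5e^{-v_1}+c_6,\qquad\nu_0'=c_4e^{-v_0},\qquad\mu_1'=-c_1e^{v_1},$$
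where $c_i=c_i(x,y)$ and $c_1c_4\ne0$. From (11), $c_6=-\partial_y\ln c_1$ and $c_3=\partial_x\ln c_4$. For $R=c_1e^{v_1}$ and $S=-c_4e^{-v_0}$ the system becomes
$$D_yR=c_1c_5-RS,\qquad D_xS=c_2c_4-RS.$$
Choose $r(x,y)$ with $r_y=c_2c_4-c_1c_5$. The equations
$$w_x=(R+r)w,\qquad w_y=Sw\tag{13}$$
are then compatible. They present $E^1$ as the quotient of $w_{xy}=rw_y+c_2c_4w$ by scalings.

In both cases $\mathcal C$ has finite codimension among the contact forms of $L$. If the Laplace sequence of $L$ terminated, some line of contact forms would be invariant under $D_x$ or $D_y$. The argument used for $T$ would then give a nonzero finite-dimensional space invariant under both. This is impossible, since one of $D_x,D_y$ raises the order of any nonzero contact form of (2). ∎

Let $\pi:L\to E^1\to E$ be the resulting fibration. It remains to show that its fibres are group orbits.

On a non-terminating linear equation, $D_y\phi=0$ implies $D_y\delta\phi=0$ and hence $\delta\phi=0$. Thus *a function annihilated by $D_y$ depends only on $x$*, and symmetrically for $D_x$.

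**Lemma 8.** Up to interchanging $x$ and $y$, every contact germ between non-terminating linear equations has the form
$$\tilde x=f(x),\qquad\tilde y=\bar f(y),\qquad\tilde w=\mathcal Pw+h(x,y),\tag{14}$$
where $\mathcal P$ is a linear differential operator with coefficients depending on $x,y$.

*Proof.* The first two formulas follow from Lemma 1 and the preceding observation, so we may assume $\tilde x=x$ and $\tilde y=y$. Let $H\in\mathcal C\otimes\mathcal C$ be the Hessian of $\tilde w$ in the coordinates $w,w_x,w_y,w_{xx},w_{yy},\dots$. Total derivatives act linearly on these coordinates, so they commute with taking the Hessian. Hence $H$ satisfies the target equation.

Give $\theta_i\otimes\theta_j$ the weight $i-j$. The operator $D_xD_y$ raises the highest weight of a nonzero tensor by exactly two, while the other terms of (2) raise it by at most one. Therefore $H=0$. ∎

**Lemma 9.** Let $\Psi:L_1\to E$ be a contact germ at a point $o_1$ of a non-terminating linear equation, and let $\pi(o)=\Psi(o_1)$. There is a unique contact germ $\tilde\Psi:L_1\to L$ with $\pi\tilde\Psi=\Psi$ and $\tilde\Psi(o_1)=o$. It depends analytically on $o$ and on any analytic parameters of $\Psi$.

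*Proof.* Let $x',y'$ be the variables of $L_1$, labelled according to Lemma 1. Any lift has $x=f(x')$. Substitute this in $I$. For fixed values of $f,\dots,f^{(g)}$, the result is a function on $L_1$ annihilated by $D_{y'}$, so it depends only on $x'$. Thus $I=0$ is an ordinary differential equation of order $g$ for $f$, solvable for the highest derivative. Its initial data are fixed by $o$. The equation $J=0$ determines $y$ in the same way.

We obtain a unique lift to $E^0$. The functions $K_\nu$ pull back to constants, so the lift takes values in $E^1$. This settles the first case of Lemma 7.

In the second case we must solve (13) by a function on $L_1$. Use $x,y$ as variables on $L_1$. In its Laplace basis write $\delta v_0=\varphi\theta_t+(\text{lower indices})$ with $\varphi\ne0$. Rescale $\theta_t$ by a function of $x,y$ so that $b_t=0$. By (9), $\delta v_{-1}$ has top $t-1$. The coefficient of $\theta_t$ in
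$$D_y\delta v_0=\beta_{-1}'\delta v_{-1}-S\,\delta v_0$$
gives $D_y\varphi=-S\varphi$. Then $R+r+D_x\ln\varphi$ is annihilated by $D_y$ and depends only on $x$. So (13) has a solution $w=c(x)/\varphi$ near generic points, unique up to a constant factor.

The form $\omega=\delta\ln w$ satisfies $D_x\omega=\delta R$ and $D_y\omega=\delta S$. In the standard basis of contact forms of $L_1$, these equations determine the coefficients of $\omega$ from the highest order downwards, without any division. Hence the closed form $(R+r)dx+S\,dy+\omega$ is analytic at $o_1$ and in the parameters. Integrating it gives $\ln w$ with the prescribed initial value. ∎

*Proof of Theorem 1.* Assume (a), and apply Lemma 9 to $\Psi=\pi$. The lifts form a local Lie group $G$ acting simply transitively on the fibres of $\pi$. Since degrees add, its elements have degree $(0,0)$. By Lemma 8 they are point symmetries of $L$.

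The action of $G$ on the $(x,y)$-plane preserves the metric $h_0\,dx\,dy$, where $h_0\ne0$ is a Laplace invariant of $L$. The image of this action therefore has dimension at most three. An element fixing $x$ and $y$ fixes all $x_r,y_r$, so it acts trivially on $E^1$ and is at most a scaling of $w$. Thus $\dim G\le4$, which proves (b).

Laplace transformations of linear equations have degrees $\pm(1,-1)$. Composing $\pi$ with many of them shows that (b) implies (c). Clearly (c) implies (a). ∎

## 6. Parametric symmetries

**Theorem 2.** Let $E$ be a non-terminating equation.

(i) If $E$ does not satisfy the conditions of Theorem 1, then every parametric symmetry of $E$ is classical, and so is the square of every symmetry.

(ii) Otherwise write $E=L/G$ near a generic point as in Section 5. The parametric symmetries of $E$ are exactly the maps induced by those parametric symmetries of $L$ that send $G$-orbits into $G$-orbits, and these have the form (14). Near a generic point $o$, every symmetry $\Phi$ is induced by a map (14) between the linear equations constructed at $o$ and at $\Phi(o)$.

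*Proof.* (i) The square of a symmetry preserves each characteristic direction. If its degree is not $(0,0)$, its fiftieth iterate has order at least 50, and Theorem 1(a) holds.

A parametric symmetry preserves each characteristic direction by continuity. If it is not classical, then by analyticity its degree is nonzero for all small $a\ne0$. The fiftieth iterate of $\Phi_a$ is defined for small $a$, and again (a) holds.

(ii) Apply Lemma 9 to $\Phi_a\pi$ or to $\Phi\pi$, and then apply Lemma 8. Conversely, a contact map that sends fibres of $\pi$ into fibres descends to $E$. ∎

*Remark.* In [1] parametric symmetries are also allowed to be formal series in $a$ with coefficients of bounded order. Lemmas 1 and 2 hold unchanged over the field of formal Laurent series of this kind, where the injectivity of $\Phi^*$ is automatic. So a non-classical formal symmetry also gives (4), and part (i) covers it. All proofs are valid over $\mathbb C$ as well, and so apply to complexified analytic elliptic equations.

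**Corollary.** A non-terminating equation $u_{xy}=f(x,y,u,u_x,u_y)$ with a non-classical parametric symmetry is, near a generic point, point equivalent to a linear equation or to
$$v_{xy}+(e^v)_x-\big(c(x,y)e^{-v}\big)_y=b(x,y).\tag{15}$$

*Proof.* The independent variables are already characteristic, so $g=\bar g=0$ and $E^1=E$. Let $w_j$ be the Laplace transforms of $w$. In the two cases of Lemma 7, the forms $\delta w_j$ and $\delta\ln(w_{j-1}/w_j)$ respectively are Laplace bases of $E^1$.

An isomorphism has degree $(k,-k)$, so one of these forms is proportional to $\theta_0$. The corresponding function then depends only on $x,y,u$. In the second case we may normalize $w=w_j$ so that $w_{j-1}=w_y$ and $w_{xy}=rw_y+cw$. Then $v=\ln(w_y/w)$ satisfies (15) with $b=r_y$. ∎

As a first example, take $u_{xy}=f(u)$. By the symmetry $x\leftrightarrow y$, its Laplace sequence terminates on both sides or on neither. Termination on both sides means Darboux integrability [8]. By Lie's classical result this occurs only for $f=ce^{\lambda u}$, see [11].

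In the non-terminating case the Corollary applies. Neither normal form contains $v_xv_y$, so the change $u=U(x,y,v)$ is affine in $v$. This excludes (15) and forces $f$ to be affine. In particular, the sine-Gordon and Tzitzéica equations have only classical parametric symmetries, although they have infinitely many higher infinitesimal symmetries.

The assumption on the Laplace sequence cannot be dropped from the Corollary. The Liouville equation $u_{xy}=e^u$ has the parametric symmetry
$$\tilde x=x+aI,\qquad \tilde y=y,\qquad \tilde u=u-\ln(1+aD_xI),\qquad I=u_{xx}-u_x^2/2 .$$

Next take the gas dynamics system considered in [1],
$$u_t+uu_x+\varrho^{\gamma-2}\varrho_x=0,\qquad\varrho_t+(u\varrho)_x=0,\qquad\gamma\ne1 .$$
The hodograph transformation makes it a linear system of Euler–Poisson–Darboux type. This system is non-terminating when $(3-\gamma)/(2\gamma-2)$ is not an integer, and it is then equivalent to an equation (2) for one characteristic component. By Lemma 8, wherever the hodograph transformation is defined, every symmetry of any order has the form (14) in the Riemann invariants. So for these $\gamma$ there are no symmetries other than those obtained, as in [1], from the linear structure in the hodograph plane.

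Finally, quotients of $w_{xy}=w$ give nonlinear examples. The quotient by scalings is (15) with $c=1$ and $b=0$. The map $w\mapsto w+aw_y$ induces its symmetry
$$\tilde v=v+\ln\Big(1+\frac{av_y}{1+ae^v}\Big).$$

For the quotient by both translations, regard $u=w$ as a function of $s=w_x$ and $t=w_y$. Then
$$w_{xx}=P=\frac{s-uu_t}{u_s},\qquad w_{yy}=Q=\frac{t-uu_s}{u_t},\qquad D_x=P\partial_s+u\partial_t,\qquad D_y=u\partial_s+Q\partial_t .$$
These two fields commute exactly when $D_yP=s$, that is, when
$$uP\,u_{ss}+(u^2+PQ)\,u_{st}+uQ\,u_{tt}+su_s+tu_t=u .$$
This equation is hyperbolic where $PQ\ne u^2$. The map $w\mapsto w+aw_x$ induces its parametric symmetry
$$\tilde s=s+a\,\frac{s-uu_t}{u_s},\qquad\tilde t=t+au,\qquad\tilde u=u+as .$$
The degree is $(1,0)$, so the symmetry is neither classical nor invertible.

## 7. Conclusion

For hyperbolic equations with an infinite Laplace sequence, contact germs of high order and non-classical parametric symmetries occur only for quotients of linear equations. The search for such symmetries is thereby reduced to the study of symmetry operators of equation (2). The constant 50 in Theorem 1 has not been optimized. Parabolic equations, equations with a terminating Laplace sequence and systems with more than two characteristics are not covered by the proof.
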